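\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\DeclareMathOperator{\cl}{cl}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\av}[1]{\langle #1\rangle}

\title{Identification Of Contagion From Cross-Sectional Data\\ Under Unmeasured Confounding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A spillover effect may arise because a treatment acts directly on other units, or because it changes an outcome that then spreads. When outcomes are recorded only once, graphical methods separate these components by assuming that units influence each other symmetrically, and that interacting outcomes have no unmeasured common cause.

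We show that both assumptions can be removed. We consider blocks of $N$ units on a connected network, with continuous covariates and with $k$-valued outcomes observed in the equilibrium of a local Markov process. The transition rates are nonparametric. An unmeasured variable with $M$ values may affect all rates, treatments and covariates. We prove that every generic model is identified, up to the labels of the latent types and a unit of time for each, if and only if no unit is tied to all the others and $M<k^N$. The same condition characterizes identification of all components of all spillover effects.

We also show when the data imply the symmetric mediation formula of a chain graph model. Under a rank condition, they do so exactly when no two units have the same closed neighborhood. In a dyad, the data alone give only trivial bounds.
\end{abstract}

\noindent\textbf{Keywords:} chain graphs; contagion; interference; mediation analysis; unmeasured confounding

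\section{Introduction}

When units interact, the treatment of one unit may change the outcome of another. \citet{vanderweele12} split this spillover effect into a \emph{contagion effect}, which passes through the outcome of the treated unit, and an \emph{infectiousness effect}, which does not. Their analysis needs a known order on the outcomes. Without one, the natural causal model is a process in which outcomes affect each other repeatedly. Such processes can be identified from event times or long panels \citep{cai21,kashaev23}, but many studies record each outcome once.

\citet{shpitser17} address this problem by combining the treatment decomposition of \citet{robins10} with the causal chain graphs of \citet{lauritzen02}. They identify the components of a spillover effect by a \emph{symmetric mediation formula}. This leaves two problems.

The first is symmetry. The equilibrium interpretation of a chain graph requires the update rules of all units to preserve the conditionals of one joint law. This is an exact algebraic constraint, which typical rules violate. \citet{ogburn20} note that the latent projection of a contagion process onto one time point is in general saturated, and propose chain graphs as an approximation.

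The second is confounding. Outcomes of tied units may be dependent because of unmeasured common causes \citep{manski93,shalizi11}. The identification theory of \citet{sherman18} does not allow such causes to act on interacting outcomes. \citet{wu25} test contagion against latent confounding, but rule out their joint presence, noting that no smooth, globally identified parameterization is available for that case. \citet{egami24} allow both, using negative control variables.

We ask whether the process itself is determined by cross-sectional data when both problems are present, and give a necessary and sufficient condition.

\subsection{A Motivating Example And Outline Of Contributions}

Suppose that each block in a study consists of two children who attend day care together, and one parent of each. The four units form a path. Each repeatedly acquires and clears a bacterium, at rates that depend on the carriage, vaccination and covariates of the unit and its neighbors. A child may influence a parent much more than the parent influences the child. The block also has an unrecorded type, such as the circulating strain, which changes all rates and is associated with vaccination and covariates. Every person is swabbed once.

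Theorem~\ref{thm:main} says that these data generically determine the number of types, their probabilities, and all rates up to a unit of time for each type, provided there are at most fifteen types. They therefore determine all contagion and infectiousness effects. The conclusion can fail with sixteen types. It can also fail with a single type if one person is in contact with the other three.

The source of information is that a unit does not respond directly to covariates of units to which it is not tied. This idea is due to \citet{bramoulle09}, who use friends of friends as instruments in a linear model. Theorem~\ref{thm:main} may be viewed as a nonparametric counterpart of their result.

Other work has studied the recovery of dynamics from an equilibrium. \citet{conley07} and \citet{dettmer16} fit parametric interaction models to stationary data. \citet{dettling23} and \citet{schwank26} prove uniqueness of the drift for classes of diffusions. Their global uniqueness theorems exclude reciprocal influence between two variables, and involve no latent types. Our use of genericity follows work on latent class models \citep{allman09}. Mixture regressions with unrestricted weights are studied by \citet{kitamura18}, under different assumptions on the components.

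Section~\ref{sec:prelim} defines the model, and Section~\ref{sec:id} gives the criterion. Section~\ref{sec:test} returns to chain graphs. \citet{shpitser17} show that their model can be falsified, and we determine when its causal conclusions can also be confirmed. Section~\ref{sec:stat} discusses estimation. The proof that the criterion is sufficient is in the Appendix.

\section{Notation and Preliminaries}
\label{sec:prelim}

\subsection{Contagion Models}

We observe independent and identically distributed blocks. Each has units $V=\{1,\ldots,N\}$, $N\ge2$, joined by a known connected undirected network. Write $\cl(i)$ for unit $i$ together with its neighbors, and $\cl(K)=\bigcup_{i\in K}\cl(i)$. A unit is \emph{universal} if $\cl(i)=V$. Distinct units $i,l$ are \emph{twins} if $\cl(i)=\cl(l)$.

Unit $i$ has an outcome $Y_i\in\Y=\{0,\ldots,k-1\}$, where $k\ge2$, a treatment $A_i\in\{0,1\}$, and covariates $C_i$ in a compact Euclidean box of positive dimension. Let $X_i=(A_i,C_i)$. We assume that $X$ has a positive density with respect to the product of counting and Lebesgue measures.

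A \emph{rule} for unit $i$ is a real array $\theta_i(s\mid y_{\cl(i)})$, $s\ne y_i$. When nonnegative, its entries are the rates at which $Y_i$ changes to $s$. Rules form a vector space $\Theta_i$, and $\Theta_K=\prod_{i\in K}\Theta_i$. We regard $\Theta_K$ as a subspace of $\Theta_V$. Define
\[
L_i(\theta)f(y)=\sum_{s\ne y_i}\theta_i(s\mid y_{\cl(i)})\{f(s,y_{-i})-f(y)\},\qquad
L_K=\sum_{i\in K}L_i,\qquad L=L_V .
\]
Measures on $\Y^V$ are row vectors and functions are column vectors. We write $\F_K$ for the functions that depend only on $y_K$. If $\theta\in\Theta_V$ is positive, $L(\theta)$ generates a continuous time Bayesian network \citep{nodelman02}. Its \emph{equilibrium} $\mu(\theta)$ is the unique probability vector with $\mu(\theta)L(\theta)=0$. We say that unit $i$ \emph{redraws} from a law $q$ at rate $\lambda$ if $\theta_i(s\mid\cdot)=\lambda q(s\mid\cdot)$.

A \emph{model with $M$ types} has an unobserved baseline variable $U\in\{1,\ldots,M\}$. It consists of a law for $X$, measurable weights $w_u(x)=p(U=u\mid X=x)$, and measurable positive rules $r_i^u(x_{\cl(i)})\in\Theta_i$. Writing $r^u(x)=(r_i^u(x_{\cl(i)}))_{i\in V}$, the observed law is
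\begin{equation}
p(y\mid x)=\sum_{u=1}^M w_u(x)\,\mu(r^u(x))(y).
\label{eq:obs}
\end{equation}
Dependence of a rule on the outcomes of neighbors is contagion, and dependence on their treatments is direct interference. Dependence on $u$ produces confounding. The association of $U$ with $X$ is unrestricted.

\subsection{Treatment Decomposition}

As in \citet{shpitser17}, the treatment $A_j$ has a component $\tilde A_j^i$ for every $i\in\cl(j)$, which enters only the rule of unit $i$. In the data, all components of $A_j$ equal $A_j$. Given an assignment $\tilde a$ to all components, let $r^u(\tilde a,c)$ be obtained by evaluating each $r_i^u$ at $(\tilde a_j^i,c_j)_{j\in\cl(i)}$. The \emph{counterfactual law} under $\tilde a$ is
\begin{equation}
p(Y(\tilde a)=y)=\E\Big[\sum_{u=1}^M w_u(A,C)\,\mu(r^u(\tilde a,C))(y)\Big].
\label{eq:cf}
\end{equation}
Switching the components of $A_j$ from $0$ to $1$ one at a time decomposes its spillover effect on $Y_i$. The contrast that switches $\tilde A_j^j$ is the contagion effect. The contrast that switches $\tilde A_j^i$ is the infectiousness effect. Multiplying all rules of one type by a constant leaves (\ref{eq:obs}) and (\ref{eq:cf}) unchanged.

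\subsection{Generic Models}

Covariates that have no effect cannot serve as instruments, so some condition like faithfulness is needed. Ours says that the unknown functions satisfy no accidental polynomial identity.

For each $j$, let $c_j^0,c_j^1,\ldots$ be uniform draws from the range of $C_j$, all mutually independent. The \emph{random grid} consists of the points $(c_1^{t_1},\ldots,c_N^{t_N})$, and its \emph{base point} is $(c_1^0,\ldots,c_N^0)$. A function of $c_S$ has one \emph{grid value} for every choice of $(t_j)_{j\in S}$.

\begin{definition}
\label{def:generic}
A model is \emph{generic} if, for each fixed treatment vector $a$, the grid values of the weights $w_1,\ldots,w_{M-1}$ and of all entries of all rules $r_i^u$ are almost surely algebraically independent over $\Q$.
\end{definition}

A nonzero polynomial vanishes on a null set, and there are countably many polynomials over $\Q$. By Fubini's theorem, a randomly chosen model is therefore generic with probability one whenever each finite list of these values has a joint density. This holds, for example, if the log rates and log odds are independent Gaussian processes with squared exponential covariance. Small bounded perturbations built from such processes give generic models uniformly close to any model with positive weights that does not depend on covariates. Definition~\ref{def:generic} says nothing about how the rules change with $a$.

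\section{Identification Of The Spillover Effect Decomposition}
\label{sec:id}

\subsection{A Necessary And Sufficient Condition}

A \emph{rival} of a model with $M$ types is any model on the same network, with at most $M$ types, that gives the same law of $(X,Y)$. A rival need not be generic or continuous.

\begin{theorem}
\label{thm:main}
Fix a connected network on $N\ge2$ units, and integers $k\ge2$ and $M\ge1$. The following are equivalent.
\begin{enumerate}
\item[(i)] No unit is universal, and $M<k^N$.
\item[(ii)] Every rival $(\bar w,\bar r)$ of every generic model $(w,r)$ with $M$ types has exactly $M$ types. After relabeling them, there are constants $\kappa_u>0$ such that
\[
\bar w_u(x)=w_u(x),\qquad \bar r^u(x)=\kappa_u r^u(x)\qquad\text{for all $u$ and almost every $x$.}
\]
\item[(iii)] Every rival of every generic model with $M$ types has the same counterfactual laws (\ref{eq:cf}) as that model, for all assignments $\tilde a$.
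\end{enumerate}
\end{theorem}

The number of types need not be known. Suppose no unit is universal, and two generic models with fewer than $k^N$ types give the same observed law. Then one is a rival of the other, so (ii) applies. The covariate boxes may be arbitrarily small. Statement (ii) also identifies the effects of holding some outcomes fixed, since these are computed from the rules of the remaining units.

That (ii) implies (iii) is immediate. The proof that (i) implies (ii) has three steps.

First, the weights vary with all covariates, whereas every rule omits some. This forces the equilibria of a rival to span the same linear space as the true equilibria, at almost every $x$.

Second, each rival equilibrium must equal one of the true ones. When $M=k^N-1$, lying in the span is only one scalar constraint. However, a rival rule has too few entries to keep track of two true rules, and we show that it would have to do so.

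Third, a rival with the correct equilibrium has the correct rules. Changing $C_j$ changes only the rules in $\cl(j)$. Since equilibria are rational functions of rates, an identity that holds for the values of $C_j$ in the data holds for all rules in $\cl(j)$. We may thus reason as if we could hold these units fixed, or switch them at any speed, and observe the response of the others.

\subsection{Necessity Of The Condition}

\begin{proof}[Proof that (iii) implies (i)]
Suppose first that a unit $o$ is universal, and fix $i\ne o$. Given any model, change each type $u$ as follows. When $a_i=0$, unit $o$ also redraws at rate $1$ from the conditional law of $Y_o$ given $Y_{-o}$ under $\mu(r^u(x))$. This is a valid rule because $o$ is universal. It preserves every $\mu(r^u(x))$, so we obtain a rival.

Apply this to the following model, with the same rules for all types. Every unit redraws at rate $1$, and units other than $i$ redraw uniformly. Unit $i$ copies $Y_o$ with probability $1/3$, takes the value $1$ with probability $a_i/3$, and otherwise redraws uniformly. Let $\tilde a_i^i=1$, and let all other components be $0$. Then $Y_o(\tilde a)$ is uniform.

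When $a_i=0$, the equilibrium of $(Y_o,Y_i)$ mixes the uniform law on the diagonal, with weight $1/6$, and the uniform law on all pairs. So the extra redraw in the rival copies $Y_i$ with probability $1/6$, and is otherwise uniform. Take $f$ on $\Y$ with sum zero and $f(1)=1$. Let $m_o,m_i$ be the means of $f(Y_o(\tilde a)),f(Y_i(\tilde a))$ in the rival. Stationarity gives $2m_o=m_i/6$ and $m_i=(m_o+1)/3$, so $m_o=1/35\ne0$. By continuity, every sufficiently close generic model also disagrees with its rival, about the contagion effect of $A_i$ on $Y_o$.

Now suppose $M\ge k^N$. Choose equal weights and constant rules, with independent units, such that the first $k^N$ equilibria are close to the $k^N$ point masses. These equilibria form a basis. Take a nearby generic model in which neither weights nor rules depend on $a$, so that all treatment effects are zero. Fix neighbors $i,l$. In type $1$, raise all rates of unit $i$ into the value $1$ by $\varepsilon a_l$. For small $\varepsilon$, we can solve for new positive weights that leave (\ref{eq:obs}) unchanged. They sum to one because each equilibrium does. If the generic model is close enough to the constant one, the change raises the probability of $Y_i=1$ in type $1$ for every $c$. Thus this rival has a nonzero infectiousness effect of $A_l$ on $\I(Y_i=1)$.
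\end{proof}

\section{Testability Of The Chain Graph Interpretation}
\label{sec:test}

Chain graph laws satisfy exact constraints, so they need a separate argument. In this section $M=1$, and models need not be generic. The model of \citet{shpitser17} implies a factorization with positive factors,
\begin{equation}
p(y\mid x)\propto\prod_{i\in V}\phi_i(y_i;x_{\cl(i)})\prod_{S}\phi_S(y_S;c_{S^*}),\qquad S^*=\bigcap_{i\in S}\cl(i),
\label{eq:cg}
\end{equation}
where $S$ ranges over cliques with at least two units. The symmetric mediation formula for $p(Y(\tilde a)\mid c)$ is obtained by evaluating each $\phi_i$ at the components $\tilde a_j^i$ and normalizing. Irreversible processes can have Markov equilibria \citep{godreche09}, so a good fit of (\ref{eq:cg}) does not by itself justify the formula.

Let $O_i=\{l\in\cl(i):\cl(l)\not\subseteq\cl(i)\}$. We use the following rank condition on the observed law.
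\begin{enumerate}
\item[(R)] For every $i$ and $a$, and almost every $c_{\cl(i)}$, no nonzero function of $Y_{O_i}$ has conditional mean zero given $X=(a,c)$ for almost every $c_{V\setminus\cl(i)}$.
\end{enumerate}
This holds almost surely if the functions $\log\phi_l(s;\cdot)$ are independent Gaussian processes as above. Indeed, take $k^{|O_i|}$ points that agree on $\cl(i)$ and differ in the covariates of every other unit. The factors $\phi_l$, $l\in O_i$, at these points can be chosen to make the laws of $Y_{O_i}$ close to distinct point masses. The determinant of these laws is therefore a nonzero rational function of variables that have a joint density.

\begin{theorem}
\label{thm:twins}
Let the observed law satisfy (\ref{eq:cg}). If the network has no twins and (R) holds, then the symmetric mediation formula holds, for every $\tilde a$ and almost every $c$, in every one-type model that gives this law. If the network has twins, then the formula fails in some one-type model that gives this law.
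\end{theorem}

\begin{proof}
Write $p_x=p(\cdot\mid x)$ and $L_i=L_i(r(x))$. Suppose there are no twins. We show that $p_xL_i=0$ for almost every $x$, by induction on $|\cl(i)|$. Let $K=\cl(i)\setminus O_i$. Every $l\in K\setminus\{i\}$ has $\cl(l)\subsetneq\cl(i)$. So for $g\in\F_K$, the induction hypothesis gives $p_xL_ig=p_xLg=0$.

Any factor in (\ref{eq:cg}) that involves an outcome in $K$ has all its arguments in $\cl(i)$. Hence $\E[L_ig\mid Y_{V\setminus K},X]$ depends only on $Y_{O_i}$ and $X_{\cl(i)}$, and by (R) it is zero. For $h\in\F_{V\setminus K}$ we get $p_xL_i(gh)=p_x(hL_ig)=0$. Such products span all functions, which completes the induction.

Thus the rule of unit $i$ preserves $p(y_i\mid y_{-i},x)$ for each $y_{-i}$. Both the rule and this conditional depend on $x$ only through $x_{\cl(i)}$. The law given by the formula has the same conditional, evaluated at the components that $i$ receives. It is therefore preserved by every rule in $r(\tilde a,c)$, and so is their equilibrium.

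Now let $i,l$ be twins. Let every unit redraw at rate $1$ from its conditional in (\ref{eq:cg}). When $a_i=1$, add to each of the moves $00\to10\to11\to01\to00$ of $(y_i,y_l)$ the rate $1/p(y_i,y_l\mid y_{V\setminus\{i,l\}},x)$, evaluated at the state being left. These rates involve only variables in $\cl(i)=\cl(l)$. They add equal probability flow to the four moves, so $p_x$ remains the equilibrium.

If $\tilde a_i^i=1$ and $\tilde a_i^l=0$, only the added moves $00\to10$ and $11\to01$ are active. The law given by the formula is preserved by the redraws, while the added moves carry net flow out of $00$. So it is not the equilibrium.
\end{proof}

Both units of a dyad are universal, and they are twins. Here the data give no information about a counterfactual that splits a treatment.

\begin{proposition}
Let $N=k=2$, and let $p(y\mid x)$ be any positive law. Let $\tilde a_1^1=1$, with all other components $0$. Among one-type models that give this law, $\E[Y_2(\tilde a)]$ takes every value in $(0,1)$.
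\end{proposition}

\begin{proof}
Send unit flow around $00\to10\to11\to01\to00$ when $a_1=1$, and around the reversed cycle when $a_1=0$. Add flow $\varepsilon_1$ in both directions on the two edges at $10$, and $\varepsilon_2$ on the two edges at $01$. Dividing each flow by the probability of the state being left gives positive rates with equilibrium $p(\cdot\mid x)$.

Under $\tilde a$, all moves into $10$ and $01$ have rates of order one. Moves out of them have rates of order $\varepsilon_1$ and $\varepsilon_2$, respectively. Let both tend to zero. For each $c$, the equilibrium concentrates on $01$ if $\varepsilon_2/\varepsilon_1\to0$, and on $10$ if $\varepsilon_1/\varepsilon_2\to0$. Dominated convergence and continuity in $(\varepsilon_1,\varepsilon_2)$ give the claim.
\end{proof}

In particular, without symmetry or further exclusion restrictions, the sign of a contagion effect in a dyad is not determined, even if (\ref{eq:cg}) holds exactly.

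\section{Statistical Inference}
\label{sec:stat}

When $M=1$, stationarity gives the conditional moment equations
\[
\E[L(r(X))f(Y)\mid X]=0\qquad\text{for all }f.
\]
Equations of this kind go back to \citet{hansen95} and \citet{baddeley00}. They are linear in the unknown rates, and do not require the equilibrium to be computed. For a generic model on a network with no universal unit, Theorem~\ref{thm:main} shows that their positive solution is unique up to scale.

With latent types, the argument of \citet{doob49} gives a consistent estimator.

\begin{corollary}
Suppose no unit is universal. Let $\Pi$ be a Borel prior on models with continuous weights and rules, concentrated on generic models with fewer than $k^N$ types. For $\Pi$-almost every model, the posterior mean of each probability (\ref{eq:cf}) converges almost surely to its true value as the number of blocks grows.
\end{corollary}

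\begin{proof}
By Theorem~\ref{thm:main}, on a Borel set of full prior mass the target is a function of the observed law. This function is universally measurable, since its preimages of Borel sets are analytic. The observed law is the almost sure limit of the empirical laws. So the target is almost surely a measurable function of the infinite sample, and the martingale convergence theorem applies.
\end{proof}

\section{Conclusions}

We have shown that cross-sectional data generically identify a nonparametric contagion process together with an unmeasured confounder, and have found the exact limits on the network and on the number of latent types. Within these limits, spillover effects can be decomposed without an ordering of the outcomes, symmetry of influence, or ignorability.

The result assumes a known network, a Markov process in equilibrium, and repeated blocks. Genericity is also a real restriction. It excludes true models with exact structure, such as rates that are linear in covariates or rules that are shared between types, although these are allowed as rivals. We have not obtained rates of convergence, and expect estimation to be difficult when $M$ is near $k^N$.

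\appendix

\section{Algebraic Preliminaries}

Call a tuple of reals \emph{free over} a field $\K\subseteq\R$ if its entries are algebraically independent over $\K$, and \emph{free} if this holds for $\K=\Q$. We use the following standard facts. For the first three, see \citet[Chapter VIII]{lang02}.

\begin{enumerate}
\item[(F1)] A rational function over $\K$ that vanishes at a tuple free over $\K$ vanishes identically. In particular, a matrix of rational functions over $\Q$ has its maximal rank at any free point.
\item[(F2)] Let tuples $\xi^1,\xi^2,\ldots$ be jointly free over $\K$, and let $\K'$ be generated over $\K$ by $q$ reals. Then all but at most $q$ of the tuples are free over $\K'$. This follows from subadditivity of transcendence degree.
\item[(F3)] Let $\xi$ be a finite tuple such that $\K(\xi)$ has transcendence degree $d$ over $\K$. As $\partial$ ranges over derivations $\K(\xi)\to\R$ that vanish on $\K$, the vectors $\partial\xi$ form a real vector space of dimension $d$.
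\item[(F4)] Let $G$ be a square matrix with zero row sums. Put $\chi(t)=\det(tI-G)/t$ and $Z=\chi(0)$. By the matrix tree theorem \citep{chaiken82}, $Z$ is the sum, over all spanning trees directed toward a root, of the product of the entries of $G$ on the tree. If $Z\ne0$, the equations $\mu G=0$ and $\mu1=1$ have a unique solution, which is rational in $G$.
\end{enumerate}

By (F4), $\mu(\theta)$ extends to a rational function over $\Q$ on $\Theta_V$. It is defined at every nonnegative $\theta$ whose chain has only one closed class.

\begin{lemma}
\label{lem:sep}
Fix a generic model, a treatment vector, and a nonempty $S\subseteq V$. Let $\xi$ list the values at the base point of $w_1,\ldots,w_{M-1}$ and of all rules $r_i^u$ with $S\subseteq\cl(i)$. Take finitely many measurable real functions of $c$, each of which omits $c_j$ for some $j\in S$. Then almost surely $\xi$ is free over the field generated by all grid values of these functions.
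\end{lemma}

\begin{proof}
It suffices to treat a list $h$ of $q$ grid values. Choose a set $J$ of $n$ positive indices not used in $h$. For $t\in J^S$, form $(\xi^t,h^t)$ by replacing $c_j^0$ with $c_j^{t_j}$ for each $j\in S$. Each copy has the same law as $(\xi,h)$. The $n^{|S|}$ tuples $\xi^t$ are almost surely jointly free. The lists $h^t$ together contain at most $qn^{|S|-1}$ different numbers. By (F2), the fraction of $t$ for which $\xi^t$ is not free over $\Q(h^t)$ is at most $q/n$. So $\xi$ fails to be free over $\Q(h)$ with probability at most $q/n$. Let $n\to\infty$.
\end{proof}

\section{Recovering The Rules Of One Type}

For $K\subseteq V$ and a configuration $z$ of $\cl(K)\setminus K$, write $L^z$ for the matrix of $L_K(\theta)$ on $\Y^K$ with the outside held at $z$. For positive $\theta$, let $\pi^z$ be its equilibrium.

\begin{lemma}
\label{lem:irr}
Let $K$ be connected, and regard the rates in $L^z$ as indeterminates. Then the polynomials $Z$ and $\chi$ of $L^z$ in (F4) are irreducible over $\mathbb{C}$.
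\end{lemma}

\begin{proof}
Both are homogeneous of degree $k^{|K|}-1$, counting $t$ as a variable, and $Z\ne0$. Setting $t=0$ in a factorization of $\chi$ gives a factorization of $Z$ with the same degrees. So it suffices to treat $Z$. Suppose $Z=Z_1Z_2$, with both factors homogeneous of positive degree.

Let $|K|\le2$. Then every transition has its own indeterminate. Each monomial of $Z$ contains at most one rate out of any state. Hence the sets $S_1,S_2$ of states whose exit rates occur in $Z_1,Z_2$ are disjoint, and $\deg Z_e\le|S_e|$ for $e=1,2$. The degrees sum to one less than the number of states, so equality holds for some $e$. Every monomial of $Z$ then contains a rate out of every state of $S_e$. This is false for a tree rooted in $S_e$.

Let $|K|\ge3$. Specialize the rates so that unit $i$ moves from $s\ne0$ to $0$ at an indeterminate rate $t_{i,s}$, and makes no other moves. Put $t_{i,0}=0$. The matrix is triangular, and
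\[
Z=\prod_{y\ne0}\tau_y,\qquad \tau_y=\sum_i t_{i,y_i}.
\]
These linear forms are pairwise nonproportional. Color each $y\ne0$ according to which specialized factor, $Z_1$ or $Z_2$, is divisible by $\tau_y$. Both colors occur.

Fix a tie $\{i,l\}\subseteq K$. Keep this specialization for the other units, but give $i$ and $l$ indeterminate rates that depend on $(y_i,y_l)$ only. Let $\chi_2$ be the polynomial $\chi$ of this pair. Then
\[
Z=\chi_2(0)\prod_{y'\ne0}\tau_{y'}\,\chi_2(\tau_{y'}),
\]
where $y'$ ranges over configurations of $K\setminus\{i,l\}$. By the case $|K|=2$, each $\chi_2(\tau_{y'})$ is irreducible, including the one with $y'=0$. So it divides $Z_1$ or $Z_2$. Specializing the pair as before shows that all $y$ that extend $y'$ and have $(y_i,y_l)\ne(0,0)$ share a color. Thus replacing a nonzero pair on a tie by $(1,1)$ preserves the color. Since $K$ is connected, every $y\ne0$ has the color of $(1,\ldots,1)$, a contradiction.
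\end{proof}

\begin{lemma}
\label{lem:control}
Let $\theta\in\Theta_V$ be positive and free. Let $D\subsetneq V$ be nonempty, and let $K$ be a connected component of $V\setminus D$. Suppose that $\varphi\in\F_{\cl(K)}$ satisfies $\mu(\eta,\theta_{V\setminus D})\varphi=0$ identically in $\eta\in\Theta_D$. Then $\varphi=L_K(\theta)g$ for some $g\in\F_K$.
\end{lemma}

\begin{proof}
Note that $\cl(K)\setminus K\subseteq D$. Choose $\eta$ so that each unit of $D$ moves to a prescribed value and stays there. This gives $\pi^z\varphi(\cdot,z)=0$ for every $z$. Since $L^z$ is irreducible, $\varphi(\cdot,z)=L^zg_z$ for some $g_z\in\F_K$. It remains to show that $g_{z'}-g_z$ is constant when $z,z'$ differ at one unit $m$.

Hold the other units of $D$ fixed as before. Let $m$ move from $z_m$ to $z'_m$ at rate $\alpha$, and from every other value to $z_m$ at rate $\beta$. Let $\nu,\nu'$ be the equilibrium measures of $Y_K$ on the events $Y_m=z_m$ and $Y_m=z'_m$. Stationarity gives
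\[
\nu L^z=\alpha\nu-\beta\nu'=-\nu'L^{z'},\qquad\text{so}\qquad \nu'=\alpha\nu(\beta I-L^{z'})^{-1}.
\]
The hypothesis says that $0=\nu L^zg_z+\nu'L^{z'}g_{z'}=\nu'L^{z'}(g_{z'}-g_z)$. Divide by $\alpha$ and let $\alpha\to0$, so that $\nu\to\pi^z$. Expanding in powers of $1/\beta$ gives
\begin{equation}
\pi^z(L^{z'})^e(g_{z'}-g_z)=0,\qquad e=1,2,\ldots
\label{eq:krylov}
\end{equation}

Let $H$ be the space of row vectors over $\Q(\theta)$ with sum zero. The matrix $L^{z'}$ acts on $H$ with characteristic polynomial $\chi$. This is irreducible over $\Q(\theta)$, by Lemma~\ref{lem:irr} and Gauss's lemma. Hence $H$ has no proper nonzero invariant subspace.

The vector $\pi^zL^{z'}$ lies in $H$, and is nonzero. To see this, take a neighbor of $m$ in $K$. Its rates under $z'$ do not occur in $\pi^z$, and $\pi^zL^{z'}$ is a nonconstant affine function of them, so (F1) applies. The row vectors in (\ref{eq:krylov}) therefore span $H$, and $g_{z'}-g_z$ is constant.
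\end{proof}

\begin{lemma}
\label{lem:rigid}
Let $\theta$ be positive and free, let $K\subsetneq V$ have at least two units, and let $\rho\in\Theta_K$. If $L_K(\rho)\F_K\subseteq L_K(\theta)\F_K$, then $\rho$ is a scalar multiple of $\theta_K$.
\end{lemma}

\begin{proof}
Fix $b\in\Y^K$. Let $\delta_b=\I(y_K=b)$, and let $\Omega$ be the set of $y$ for which $y_K$ differs from $b$ at two or more units. We claim that every $g\in\F_K$ with $L_K(\theta)g=0$ on $\Omega$ lies in the span of $1$ and $\delta_b$. These two functions are solutions for all $\theta$. So by (F1), it suffices to check the claim for one choice of rates.

Take $i\in K$ with a neighbor $m\notin K$. Let all rates be $1$, except that the rates of $i$ are $2$ when $y_m=1$. Comparing $y_m=0$ with $y_m=1$ shows that both $L_ig$ and $L_{K\setminus\{i\}}g$ vanish on $\Omega$. By the maximum principle, a function that is harmonic for a finite irreducible chain at all states but one is constant. Write $y_K=(s,y')$ with $s=y_i$. It follows that $g(s,\cdot)$ is constant for each $s\ne b_i$, and that $g(\cdot,y')$ is constant for each $y'\ne b_{-i}$. So $g$ is constant off $b$, as claimed.

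Only one unit moves at a time, so $L_K(\rho)\delta_b$ vanishes on $\Omega$. By the hypothesis and the claim, $L_K(\rho)\delta_b=\kappa_bL_K(\theta)\delta_b$ for some number $\kappa_b$. Summing over $b$ gives $L_K(\theta)\sum_b\kappa_b\delta_b=0$. By irreducibility, all $\kappa_b$ equal one number $\kappa$. Thus $L_K(\rho)=\kappa L_K(\theta)$ on $\F_K$, which gives $\rho=\kappa\theta_K$.
\end{proof}

Let $\av{f}$ be the uniform average of a function $f$ on $\Y$, and let $\mathcal E=\{f:\av f=0\}$. When we apply $L_i$ to $f\in\mathcal E$, we regard $f$ as a function of $y_i$.

\begin{lemma}
\label{lem:triple}
Let $N\ge3$, let $\theta$ be positive and free, and let $\rho\in\Theta_V$ satisfy $\mu(\theta)L(\rho)=0$. Suppose that for each $i$ there is a linear map $P_i$ on $\mathcal E$ with $L_i(\rho)f=L_i(\theta)P_if$ for all $f\in\mathcal E$. Then $\rho$ is a scalar multiple of $\theta$.
\end{lemma}

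\begin{proof}
Take a path $l-i-m$ and $f,g,h\in\mathcal E$. Apply $\mu(\theta)L(\rho)=0$ to the products of two or three of $f(y_i),g(y_l),h(y_m)$. This gives a homogeneous linear system in $(P_i,P_l,P_m)$, with coefficients rational in $\theta$. A common multiple of the identity always solves it. By (F1), to show that there are no other solutions it suffices to check one choice of rates.

Let $l$ copy $Y_i$ at rate $1$, and let $m$ copy $Y_i$ at rate $2$. Let every other unit, including $i$, redraw uniformly at rate $1$. All marginals are uniform, and stationarity gives
\begin{align*}
\E[f(Y_i)g(Y_l)]&=\tfrac12\av{fg},&\E[f(Y_i)h(Y_m)]&=\tfrac23\av{fh},\\
\E[g(Y_l)h(Y_m)]&=\tfrac59\av{gh},&\E[f(Y_i)g(Y_l)h(Y_m)]&=\tfrac5{12}\av{fgh}.
\end{align*}
The equations for pairs reduce to
\[
\av{(P_if)g}=\av{f(P_lg)},\qquad \av{(P_if)h}=\av{f(P_mh)},\qquad \av{(P_lg)h}=\av{g(P_mh)}.
\]
So all three maps equal one self-adjoint map $P$. The equation for the triple is
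\[
5\av{(Pf)gh}=3\av{f(Pg)h}+2\av{fg(Ph)}.
\]
Interchange $g$ and $h$, and subtract. This shows that $(Pg)h-g(Ph)$ is orthogonal to $\mathcal E$. It also has average zero, so it vanishes. Choosing $h$ with no zeros shows that $P$ is multiplication by the function $(Ph)/h$. This function is constant, because $P$ preserves $\mathcal E$.

Every tie lies on a path with three units, and the network is connected. Hence all $P_i$ are the same multiple of the identity.
\end{proof}

\begin{proposition}
\label{prop:one}
Suppose no unit is universal. Let $\theta$ be positive and free, and let $\rho\in\Theta_V$ satisfy $\mu(\theta)L(\rho)=0$. Suppose that for every $j$, the tuple $\theta_{\cl(j)}$ is free over $\Q(\theta_{V\setminus\cl(j)},\rho_{V\setminus\cl(j)})$. Then $\rho$ is a scalar multiple of $\theta$.
\end{proposition}

\begin{proof}
Fix $i$, choose $j\notin\cl(i)$, and put $D=\cl(j)$. Let $K$ be the component of $V\setminus D$ that contains $i$. For $b\in\Y^K$, the function $\varphi=L_K(\rho)\delta_b=L(\rho)\delta_b$ lies in $\F_{\cl(K)}$ and has values in $\Q(\rho_{V\setminus D})$. By (F1), the equation $\mu(\theta)\varphi=0$ holds identically in $\theta_D$. Lemma~\ref{lem:control} then gives $L_K(\rho)\F_K\subseteq L_K(\theta)\F_K$.

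If $K=\{i\}$, this inclusion defines a map $P_i$ as in Lemma~\ref{lem:triple}. Otherwise, Lemma~\ref{lem:rigid} gives such a map, which is scalar. Since no unit is universal, $N\ge3$, and Lemma~\ref{lem:triple} applies.
\end{proof}

\section{Separating The Latent Types}

Put $n=k^N-1$. Given $\theta^1,\ldots,\theta^n\in\Theta_V$, write $\mu^u=\mu(\theta^u)$. Their \emph{normal} $f$ is the vector of signed maximal minors of the matrix with rows $\mu^1,\ldots,\mu^n$. It is rational in the rules, and $\mu^uf=0$ for all $u$. Every point mass is a value of $\mu$. So by (F1), if the $\theta^u$ are jointly free, the $\mu^u$ are linearly independent and $f\ne0$.

Holding $f$ fixed, define $F(\theta)=\mu(\theta)f$. Subscripts on $F$ denote directional derivatives.

\begin{lemma}
\label{lem:border}
Let unit $i$ have at least two neighbors, and let $j\notin\cl(i)$. There are integer directions $\sigma,\tau\in\Theta_i$ and $\eta,\eta'\in\Theta_{\cl(j)}$ such that, whenever $\theta^1,\ldots,\theta^n$ are jointly free,
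\[
\det\begin{pmatrix}
0&F_\eta&F_{\eta'}\\
F_\sigma&F_{\sigma\eta}&F_{\sigma\eta'}\\
F_\tau&F_{\tau\eta}&F_{\tau\eta'}
\end{pmatrix}\ne0\qquad\text{at each }\theta^u.
\]
\end{lemma}

\begin{proof}
By (F1) and symmetry, it suffices to find one tuple $(\theta^1,\ldots,\theta^n)$ for which the determinant at $\theta^1$ is nonzero.

Choose a neighbor $m$ of $j$ and a neighbor $l\ne m$ of $i$. The units $i,l,j,m$ are distinct. Fix a nonzero integer-valued $e\in\mathcal E$, and let all rates in $\theta^1$ be $1/k$. Let $\sigma(s\mid y)=e(s)$ and $\tau(s\mid y)=e(s)e(y_l)$. Let $\eta$ and $\eta'$ have entries $e(s)$ for the units $j$ and $m$, respectively. The equilibrium at $\theta^1+t_1\sigma+t_2\tau+t_3\eta+t_4\eta'$ is
\[
k^{-N}\{1+kt_1e(y_i)+\tfrac12kt_2e(y_i)e(y_l)\}\{1+kt_3e(y_j)\}\{1+kt_4e(y_m)\}.
\]
The eight derivatives of $\mu$ that enter the determinant are nonzero multiples of products of $e$ over distinct sets of units. They are linearly independent, so some vector $f^*$ in place of $f$ makes the determinant nonzero. Adding a constant to $f^*$ does not change the determinant. After centering and a small perturbation, we may assume that $\mu^1f^*=0$, and that the entries of $f^*$ are distinct and nonzero.

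For $y,y'$ that differ at one unit, consider the signed measure
\[
\frac{f^*(y')\delta_y-f^*(y)\delta_{y'}}{f^*(y')-f^*(y)}.
\]
It is a product of signed measures of mass one, one for each unit. It is therefore the value of $\mu$ at the signed rules under which each unit redraws from its factor at rate $1$. Here $Z\ne0$, since the nonzero eigenvalues are negative integers and zero is simple.

A vector annihilated by all these measures is proportional to $f^*$. So we can complete $\mu^1$ to a basis of the annihilator of $f^*$ using $n-1$ of them. Let $\theta^2,\ldots,\theta^n$ be the corresponding rules. The normal is then a nonzero multiple of $f^*$.
\end{proof}

For the rest of this section, assume condition (i) of Theorem~\ref{thm:main}. Fix a generic model, a rival, and a treatment vector $a$. At a given $c$, write $\theta^u=r^u(a,c)$ and $\rho^v=\bar r^v(a,c)$. Without a superscript, $\theta$ and $\rho$ collect the rules of all types.

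\begin{lemma}
\label{lem:span}
The rival has $M$ types. For almost every $c$, its equilibria form a basis of the span of $\mu^1,\ldots,\mu^M$.
\end{lemma}

\begin{proof}
Every true or rival rule omits the covariates of some unit. By Lemma~\ref{lem:sep} with $S=V$, the tuple $(w_1,\ldots,w_{M-1})$ is free over $\Q(\theta,\rho)$ for almost every $c$. Let $g$ have entries in $\Q(\rho)$, and be annihilated by all rival equilibria. By (\ref{eq:obs}),
\[
\mu^Mg+\sum_{u<M}w_u(\mu^u-\mu^M)g=0.
\]
Hence $\mu^ug=0$ for all $u\le M$. So the span of the rival equilibria contains the $M$ linearly independent vectors $\mu^u$, and there are at most $M$ rival equilibria.
\end{proof}

\begin{proposition}
\label{prop:unmix}
For almost every $c$, each rival equilibrium equals one of $\mu^1,\ldots,\mu^M$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:span}, we can write
\begin{equation}
\mu(\rho^v)=\sum_{u=1}^M\lambda_u\mu^u,
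\label{eq:secant}
\end{equation}
where the $\lambda_u$ lie in $\Q(\theta,\rho^v)$ and sum to one. Suppose the claim fails. After relabeling, there is a $v$ such that $\lambda_1\lambda_2\ne0$ on a set $\mathcal B$ of positive measure. We will differentiate (\ref{eq:secant}), as in the proof of Terracini's lemma on secant varieties. We use derivations because the rival need not be smooth.

Choose $i$ with $\cl(i)$ maximal under inclusion. Unit $i$ has at least two neighbors, since otherwise the network would be a dyad. Let $T$ consist of $i$ and its twins, and put $d=\dim\Theta_T$. Choose $j\notin\cl(i)$, and put $D=\cl(j)$. The clique $T$ lies in one component $K$ of $V\setminus D$.

\medskip\noindent\emph{Step 1: directions that the rival does not follow.}
Let $c^{(t)}$ be the base point of the random grid with $c_j^0$ replaced by $c_j^t$. The rules outside $D$, including $\theta_T$ and $\rho_T$, are the same at all these points. By Fubini's theorem, with positive probability infinitely many $c^{(t)}$ lie in $\mathcal B$.

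Let $\K_0$ be generated by all grid values of the true and rival rules of units outside $T$. No such unit $l$ has $\cl(i)\subseteq\cl(l)$. So by Lemma~\ref{lem:sep} with $S=\cl(i)$, the tuple $\theta_T$ is almost surely free over $\K_0$. Fix a grid with both of these properties and the property in Definition~\ref{def:generic}.

Put $\K=\K_0(\theta_T^3,\ldots,\theta_T^M,\rho_T^v)$. Since $\rho_T^v$ has $d$ entries, $(\theta_T^1,\theta_T^2)$ has transcendence degree at least $2d-d=d$ over $\K$. By (F3), the vectors $(\partial\theta_T^1,\partial\theta_T^2)$, for derivations $\partial$ that vanish on $\K$, form a subspace $\mathcal S\subseteq\Theta_T\times\Theta_T$ of dimension at least $d$.

Fix a basis $\mathbf s$ of $\mathcal S$. The tuples $\theta_D$ at the points $c^{(t)}$ are jointly free over $\Q(\theta_{V\setminus D})$. By (F2), all but finitely many are free over $\Q(\theta_{V\setminus D},\mathbf s)$. From now on we work at one such point that lies in $\mathcal B$.

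If $M<n$, append positive rules $\theta^{M+1},\ldots,\theta^n$ that are jointly free over the countable field generated by all numbers used so far. Let $\theta$ now include them. Then $\theta_D$ is still free over $\K^*=\Q(\theta_{V\setminus D},\mathbf s)$. By (F1), any rational equation in $\theta_D$ over $\K^*$ that holds at our point is an identity, and may be differentiated.

Let $f$ be the normal. For $\zeta\in\Theta_T$, write $b_u(\zeta)=F_\zeta(\theta^u)$. Apply a derivation that vanishes on $\K$ to (\ref{eq:secant}), and multiply by $f$. The left side vanishes, and so do the terms $(\partial\lambda_u)\mu^uf$. This leaves
\begin{equation}
\lambda_1b_1(\zeta^1)+\lambda_2b_2(\zeta^2)=0\qquad\text{for all }(\zeta^1,\zeta^2)\in\mathcal S.
\label{eq:tangent}
\end{equation}

\medskip\noindent\emph{Step 2: $\mathcal S$ contains no nonzero vector $(0,\zeta)$.}
If there is such a vector, there is one with entries in $\K^*$. Let $\dot\mu$ be the derivative of $\mu$ at $\theta^2$ in direction $\zeta$. By (\ref{eq:tangent}), $\dot\mu f=0$. This holds identically in $\theta_D$. At our point it gives $\dot\mu=\sum_{u\le n}\gamma_u\mu^u$ for some numbers $\gamma_u$.

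Fix $u\ne2$. By Lemma~\ref{lem:border}, some direction $\omega\in\Theta_D$ has $F_\omega(\theta^u)\ne0$. Move $\theta^u$ in this direction, and let $f'$ be the derivative of the normal. Then $\mu^uf'=-F_\omega(\theta^u)\ne0$, while $f'$ is annihilated by $\dot\mu$ and by all the other equilibria. So $\gamma_u=0$. Since $\dot\mu$ has total mass zero, $\gamma_2=0$ as well. Thus $\dot\mu=0$.

Differentiating $\mu L=0$ now gives $\mu^2L_T(\zeta)=0$, again identically in $\theta_D^2$. Take $m\in\cl(K)\setminus K$, $s\in\Y$ and $g\in\F_K$. Lemma~\ref{lem:control} applies to
\[
\varphi=L_T(\zeta)\{\I(y_m=s)g\}=\I(y_m=s)L_T(\zeta)g,
\]
and gives $\varphi=L_K(\theta^2)h$ for some $h\in\F_K$. At any $z$ with $z_m\ne s$ we have $L^zh=0$, so $h$ is constant and $\varphi=0$. Since $s$ and $g$ were arbitrary, $\zeta=0$.

\medskip\noindent\emph{Step 3: a contradiction.}
By Step 2 and the bound on its dimension, $\mathcal S$ is the graph of a linear map $R$ on $\Theta_T$, with entries in $\K^*$. Take $\sigma,\tau,\eta,\eta'$ from Lemma~\ref{lem:border}. By (\ref{eq:tangent}),
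\begin{equation}
b_1(\sigma)\,b_2(R\tau)-b_1(\tau)\,b_2(R\sigma)=0,
\label{eq:minor}
\end{equation}
and this holds identically in $\theta_D$.

In what follows, derivatives of $F$ are taken at $\theta^1$. Let $\omega$ be the fixed direction $F_{\eta'}\eta-F_\eta\eta'$, so that $F_\omega=0$. Move $\theta^1$ in this direction. The derivative of the normal is annihilated by every $\mu^u$, so it is a multiple of $f$. The left side of (\ref{eq:minor}) is homogeneous in $f$ and vanishes, so the change in $f$ contributes nothing to its derivative. Therefore
\[
F_{\sigma\omega}\,b_2(R\tau)-F_{\tau\omega}\,b_2(R\sigma)=0.
\]
By (\ref{eq:tangent}), $(b_2(R\sigma),b_2(R\tau))=-(\lambda_1/\lambda_2)(F_\sigma,F_\tau)$. Hence $F_\sigma F_{\tau\omega}-F_\tau F_{\sigma\omega}=0$. But this expression is the determinant in Lemma~\ref{lem:border}, which is nonzero.
\end{proof}

\begin{proof}[Proof that (i) implies (ii) in Theorem~\ref{thm:main}]
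Apply Lemma~\ref{lem:span} and Proposition~\ref{prop:unmix} to each $a$. For almost every $x$, there is a permutation $\varpi_x$ of the types such that
\[
\mu(\bar r^v(x))=\mu(r^{\varpi_x(v)}(x))\qquad\text{for all }v.
\]
By linear independence, $\bar w_v(x)=w_{\varpi_x(v)}(x)$. Lemma~\ref{lem:sep} with $S=\{j\}$, for each $j$, shows that the hypotheses of Proposition~\ref{prop:one} hold for almost every $x$. Hence
\[
\bar r^v(x)=\kappa_v(x)\,r^{\varpi_x(v)}(x)
\]
for some positive numbers $\kappa_v(x)$.

Fix $j$, and choose $i\notin\cl(j)$. The true rules $r_i^1,\ldots,r_i^M$ are jointly free at almost every $x$, and so are pairwise nonproportional. The true and rival rules of unit $i$ therefore determine $\varpi_x$ and all $\kappa_v(x)$. These rules do not depend on $x_j$. Thus, for every $j$, the pair $(\varpi_x,\kappa(x))$ agrees almost everywhere with a function that omits $x_j$. By Fubini's theorem it is almost everywhere constant, which is (ii).
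\end{proof}

\begin{thebibliography}{99}

\bibitem[Allman et~al.(2009)]{allman09}
E.~S. Allman, C.~Matias, and J.~A. Rhodes. Identifiability of parameters in latent structure models with many observed variables. \emph{Annals of Statistics}, 37, 2009.

\bibitem[Baddeley(2000)]{baddeley00}
A.~J. Baddeley. Time-invariance estimating equations. \emph{Bernoulli}, 6, 2000.

\bibitem[Bramoull\'e et~al.(2009)]{bramoulle09}
Y.~Bramoull\'e, H.~Djebbari, and B.~Fortin. Identification of peer effects through social networks. \emph{Journal of Econometrics}, 150, 2009.

\bibitem[Cai et~al.(2021)]{cai21}
X.~Cai, W.~W. Loh, and F.~W. Crawford. Identification of causal intervention effects under contagion. \emph{Journal of Causal Inference}, 9, 2021.

\bibitem[Chaiken(1982)]{chaiken82}
S.~Chaiken. A combinatorial proof of the all minors matrix tree theorem. \emph{SIAM Journal on Algebraic and Discrete Methods}, 3, 1982.

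\bibitem[Conley and Topa(2007)]{conley07}
T.~G. Conley and G.~Topa. Estimating dynamic local interactions models. \emph{Journal of Econometrics}, 140, 2007.

\bibitem[Dettling et~al.(2023)]{dettling23}
P.~Dettling, R.~Homs, C.~Am\'endola, M.~Drton, and N.~R. Hansen. Identifiability in continuous Lyapunov models. \emph{SIAM Journal on Matrix Analysis and Applications}, 44, 2023.

\bibitem[Dettmer et~al.(2016)]{dettmer16}
S.~L. Dettmer, H.~C. Nguyen, and J.~Berg. Network inference in the non-equilibrium steady state. arXiv:1607.07715, 2016.

\bibitem[Doob(1949)]{doob49}
J.~L. Doob. Application of the theory of martingales. In \emph{Le Calcul des Probabilit\'es et ses Applications}. CNRS, 1949.

\bibitem[Egami and Tchetgen~Tchetgen(2024)]{egami24}
N.~Egami and E.~J. Tchetgen~Tchetgen. Identification and estimation of causal peer effects using double negative controls for unmeasured network confounding. \emph{Journal of the Royal Statistical Society, Series B}, 86, 2024.

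\bibitem[Godr\`eche and Bray(2009)]{godreche09}
C.~Godr\`eche and A.~J. Bray. Nonequilibrium stationary states and phase transitions in directed Ising models. \emph{Journal of Statistical Mechanics}, P12016, 2009.

\bibitem[Hansen and Scheinkman(1995)]{hansen95}
L.~P. Hansen and J.~A. Scheinkman. Back to the future: Generating moment implications for continuous-time Markov processes. \emph{Econometrica}, 63, 1995.

\bibitem[Kashaev et~al.(2023)]{kashaev23}
N.~Kashaev, N.~Lazzati, and R.~Xiao. Peer effects in consideration and preferences. arXiv:2310.12272, 2023.

\bibitem[Kitamura and Laage(2018)]{kitamura18}
Y.~Kitamura and L.~Laage. Nonparametric analysis of finite mixtures. arXiv:1811.02727, 2018.

\bibitem[Lang(2002)]{lang02}
S.~Lang. \emph{Algebra}. Springer, revised third edition, 2002.

\bibitem[Lauritzen and Richardson(2002)]{lauritzen02}
S.~L. Lauritzen and T.~S. Richardson. Chain graph models and their causal interpretations. \emph{Journal of the Royal Statistical Society, Series B}, 64, 2002.

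\bibitem[Manski(1993)]{manski93}
C.~F. Manski. Identification of endogenous social effects: The reflection problem. \emph{Review of Economic Studies}, 60, 1993.

\bibitem[Nodelman et~al.(2002)]{nodelman02}
U.~Nodelman, C.~R. Shelton, and D.~Koller. Continuous time Bayesian networks. In \emph{Uncertainty in Artificial Intelligence}, 2002.

\bibitem[Ogburn et~al.(2020)]{ogburn20}
E.~L. Ogburn, I.~Shpitser, and Y.~Lee. Causal inference, social networks and chain graphs. \emph{Journal of the Royal Statistical Society, Series A}, 183, 2020.

\bibitem[Robins and Richardson(2010)]{robins10}
J.~M. Robins and T.~S. Richardson. Alternative graphical causal models and the identification of direct effects. In \emph{Causality and Psychopathology}. Oxford University Press, 2010.

\bibitem[Schwank and Drton(2026)]{schwank26}
R.~Schwank and M.~Drton. Fingerprints of feedback cycles in stationary diffusions. arXiv:2611.11288, 2026.

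\bibitem[Shalizi and Thomas(2011)]{shalizi11}
C.~R. Shalizi and A.~C. Thomas. Homophily and contagion are generically confounded in observational social network studies. \emph{Sociological Methods and Research}, 40, 2011.

\bibitem[Sherman and Shpitser(2018)]{sherman18}
E.~Sherman and I.~Shpitser. Identification and estimation of causal effects from dependent data. In \emph{Advances in Neural Information Processing Systems}, 2018.

\bibitem[Shpitser et~al.(2017)]{shpitser17}
I.~Shpitser, C.~Park, R.~M. Andrews, and E.~J. Tchetgen~Tchetgen. Symmetric treatment decomposition of spillover effects. arXiv:1709.01050, first version 2017.

\bibitem[VanderWeele et~al.(2012)]{vanderweele12}
T.~J. VanderWeele, E.~J. Tchetgen~Tchetgen, and M.~E. Halloran. Components of the indirect effect in vaccine trials: Identification of contagion and infectiousness effects. \emph{Epidemiology}, 23, 2012.

\bibitem[Wu and Bhattacharya(2025)]{wu25}
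Y.~Wu and R.~Bhattacharya. Network causal effect estimation in graphical models of contagion and latent confounding. In \emph{Causal Learning and Reasoning}, 2025. arXiv:2411.01371.

\end{thebibliography}

\end{document}
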